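\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\END}{END}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ol}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On forms of good gradings and linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Our purpose is to classify the forms of a good grading on a matrix algebra
using linear algebra alone. Fix a field $k$, a group $G$ with unit $e$, and a
nonzero finite dimensional graded vector space $V=\bigoplus_{g\in G}V_g$.
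Say that an endomorphism of $V$ has degree $g$ if it maps every $V_s$ into
$V_{gs}$. This makes $\End_k(V)$ a $G$-graded algebra, written $\END(V)$;
such gradings are called \emph{good} \cite{DINR}. A \emph{form} of $\END(V)$
is a $G$-graded matrix algebra over $k$ that becomes isomorphic to $\END(V)$
over the algebraic closure $\ol k$.

The main result of Caenepeel, D\u{a}sc\u{a}lescu and N\u{a}st\u{a}sescu
\cite[Theorem 4.4]{CDN} says that, for $G$ finite abelian, the isomorphism
classes of forms of $\END(V)$ are in bijection with those of the Galois
extensions of $k$ with group
\[
H=\mathcal I(V)=\{h\in G\mid \dim V_{gh}=\dim V_g\text{ for all }g\in G\}.
\]
Their proof uses faithfully flat descent, a graded Rosenberg--Zelinsky
sequence, an exact sequence in nonabelian cohomology and Hilbert's Theorem 90.
Another approach goes through the exact sequence for the graded Brauer group
\cite{PP,Beattie}. From it, Elduque and Kochetov \cite{EK} obtain a bijection
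between division gradings on matrix algebras and possibly noncommutative
Galois extensions; other gradings are then reached by graded Wedderburn
theory. Division gradings with cyclic support over a finite field are treated
directly in \cite{DMGK}.

We need none of these tools for the classification. We find the Galois
extension inside the graded matrix algebra, as the centre of an explicit
subalgebra. The column space is a free module over it, and choosing a basis
puts the grading in normal form. The one structure theorem used is that a
reduced finite dimensional commutative algebra is a product of fields.
The argument works without change for an arbitrary group $G$.

Several ingredients are known. The normal form combines the space $W$ of
\cite[Lemma 4.1]{CDN} with the skew group algebra of \cite[Remark 4.5]{CDN}.
The group action is Miyashita's \cite{Miyashita}, and Galois extensions are
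obtained as centralizers of identity components in \cite{CGO} and
\cite[Sections 2 and 3]{EK}. What we add is a dimension count
(Lemma~\ref{le:coset}), which lets us apply this idea to the given algebra
and to the group $H$, without passing to a Brauer equivalent algebra.

Section~\ref{se:scalars} proves two standard facts about extension of scalars.
Section~\ref{se:good} describes good gradings by idempotents.
In Section~\ref{se:main} we prove the theorem, and then recover its
cohomological formulation in \cite{CDN}.

\section{Extension of scalars}\label{se:scalars}

The vector spaces, algebras and modules that we extend to $\ol k$ are finite
dimensional, and we write $\ol X=\ol k\ot_k X$. This operation commutes with
sums and products of subspaces, and with taking centres. For a subspace
$X\subseteq Y$ we have $X=Y\cap\ol X$, so inclusions between subspaces can be
checked over $\ol k$.

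Let a finite group $H$ act by automorphisms on a commutative $k$-algebra $l$.
Then $l$ is an \emph{$H$-Galois extension} of $k$ if $l^H=k$ and the map
\begin{equation}\label{eq:galois}
l\ot l\to\prod_{h\in H}l,\qquad a\ot b\mapsto(a\,h(b))_h,
\end{equation}
is bijective. As in \cite{CDN}, $l$ need not be a field, and isomorphisms of
Galois extensions respect the action.

\begin{lemma}\label{le:galois}
The algebra $l$ is an $H$-Galois extension if and only if $\ol l$ has a basis
$(v_x)_{x\in H}$ of orthogonal idempotents with $h(v_x)=v_{hx}$ for all
$h,x\in H$.
\end{lemma}

\begin{proof}
Both conditions of the definition can be checked over $\ol k$, where they are
clear if such a basis exists. Conversely, let $l$ be Galois. Tensoring
\eqref{eq:galois} with $\ol k$ along a $k$-algebra map $\pi:l\to\ol k$ shows
that $b\mapsto(\pi(x^{-1}(b)))_x$ induces an algebra isomorphism
$\ol l\to\prod_{x\in H}\ol k$. Take for $(v_x)$ the inverse image of the
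standard basis.
\end{proof}

\begin{lemma}\label{le:rank}
Let $Z$ be a commutative $k$-algebra such that $\ol Z$ has a basis $(\eps_i)$
of orthogonal idempotents. Let $M$ be a $Z$-module, and put
$r_i=\dim\eps_i\ol M$.
\begin{enumerate}
\item[(a)] If $\eps_i$ and $\eps_j$ are summands of the same primitive
idempotent of $Z$, then $r_i=r_j$.
\item[(b)] If all the $r_i$ are equal to $r$, then $M\cong Z^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $Z\subseteq\ol Z$ is reduced, so it is the product of the fields
$fZ$, where $f$ runs through its primitive idempotents. Thus
$fM\cong(fZ)^{r(f)}$ for some integer $r(f)$. If $\eps_i$ is a summand of $f$,
extend scalars and multiply by $\eps_i$ to get $r_i=r(f)$. Both statements
follow.
\end{proof}

\section{Good gradings}\label{se:good}

From now on $V$ and $H$ are as in the Introduction. Put $d(g)=\dim V_g$ and
$S=\{g\mid d(g)\neq0\}$. The finite nonempty set $S$ is a union of cosets
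$tH$, so $H$ is finite. We fix a set $T$ of representatives of these cosets.
Every element of $S$ is uniquely a product $tx$ with $t\in T$ and $x\in H$,
and $d(tx)=d(t)$.

Let $U$ be a vector space, and let $A=\End_k(U)$ carry a $G$-grading.
A \emph{frame} of $A$ is a family $(\eps_s)_{s\in S}$ of orthogonal
idempotents of $\ol A$, with sum $1$, such that
\[
\rank\eps_s=d(s),\qquad \eps_r\ol A\eps_s\subseteq\ol A_{rs^{-1}}
\qquad(r,s\in S).
\]
We put $\eps_g=0$ for $g\notin S$. Since $\ol A$ is the direct sum of the
blocks $\eps_r\ol A\eps_s$, a frame determines the grading:
\begin{equation}\label{eq:frame}
\ol A_g=\bigoplus_{s\in S}\eps_{gs}\ol A\eps_s,\qquad A_g=A\cap\ol A_g.
\end{equation}
Graded isomorphisms carry frames to frames, since
$(\rank\eps)^2=\dim\eps\ol A\eps$ for any idempotent $\eps$.

\begin{lemma}\label{le:frame}
The graded algebra $A$ is a form of $\END(V)$ if and only if it has a frame.
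\end{lemma}

\begin{proof}
A graded isomorphism $\END(\ol V)\to\ol A$ carries the projections onto the
$\ol V_s$ to a frame. Conversely, given a frame, choose a linear isomorphism
$\ol V\to\ol U$ taking each $\ol V_s$ to $\eps_s\ol U$. By \eqref{eq:frame}
it induces a graded isomorphism $\END(\ol V)\to\ol A$.
\end{proof}

In general a frame is not unique, and its members do not lie in $A$.
Summing over cosets removes both defects.

\begin{lemma}\label{le:coset}
Let $(\eps_s)$ be a frame of $A$. For every $t\in T$, the idempotent
$p_t=\sum_{x\in H}\eps_{tx}$ lies in $A$ and does not depend on the frame.
\end{lemma}

\begin{proof}
Let $Z$ be the centre of $A_e$. By \eqref{eq:frame}, $\ol A_e$ is the product
of the matrix algebras $\eps_s\ol A\eps_s$, so
$\ol Z=\bigoplus_{s\in S}\ol k\eps_s$. Define the \emph{type} of $\eps_s$ to
be the function
\[
g\longmapsto\dim\ol A_g\eps_s=d(gs)\,d(s).
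\]
If $\eps_r$ and $\eps_s$ have the same type, then $g=e$ gives $d(r)=d(s)$.
Hence $d(gr)=d(gs)$ for all $g$, which means that $rH=sH$. The converse is
clear. So $p_t$ is the sum of the primitive idempotents of $\ol Z$ of type
$g\mapsto d(gt)d(t)$, and this description does not involve the frame.

Apply Lemma~\ref{le:rank}(a) to each $A_g$, with $Z$ acting by right
multiplication. It shows that all summands $\eps_s$ of a primitive idempotent
of $Z$ have the same type. Therefore $p_t$ is a sum of primitive idempotents
of $Z$.
\end{proof}

\section{Non-good gradings and Galois extensions}\label{se:main}

Let $l$ be an $H$-Galois extension of $k$, with $(v_x)$ as in
Lemma~\ref{le:galois}. We regard elements of $l$ and of $H$ as operators on
$l$. The operator $v_x\circ(xy^{-1})$ on $\ol l$ is the matrix unit that takes
$v_y$ to $v_x$. Hence $\End_k(l)=\bigoplus_{h\in H}lh$.
Put $W=\bigoplus_{t\in T}V_t$ and
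\[
A(l)=\End_k(W\ot l)=\bigoplus_{t,u\in T,\ h\in H}\Hom(V_u,V_t)\ot lh,
\]
and give the summand $\Hom(V_u,V_t)\ot lh$ the degree $thu^{-1}$. This is an
algebra grading, because $(lh)(lh')\subseteq lhh'$.

Let $\eps_{tx}$ be the projection of $\ol W\ot\ol l$ onto its summand
$\ol V_t\ot v_x$. It has rank $d(tx)$, and the block
$\eps_{tx}\ol{A(l)}\eps_{uy}$ has degree $txy^{-1}u^{-1}=(tx)(uy)^{-1}$.
So these projections are a frame, which we call \emph{standard}, and $A(l)$ is
a form of $\END(V)$ by Lemma~\ref{le:frame}.

\begin{theorem}\label{th:main}
Let $k$ be a field, $G$ a group, $V$ a nonzero finite dimensional $G$-graded
vector space, and $H=\mathcal I(V)$. Then $l\mapsto A(l)$ induces a bijection
between
\begin{itemize}
\item the isomorphism classes of $H$-Galois extensions of $k$;
\item the isomorphism classes of forms of $\END(V)$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{The Galois extension $L(A)$.}
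Let $A=\End_k(U)$ be a form of $\END(V)$, and choose a frame $(\eps_s)$.
With $p_t\in A$ as in Lemma~\ref{le:coset}, put
\[
B_h=\sum_{t,u\in T}p_tA_{thu^{-1}}p_u\subseteq A,\qquad
\eta_x=\sum_{t\in T}\eps_{tx}\in\ol A\qquad(h,x\in H).
\]
The block $\eps_{tx}\ol A\eps_{uy}$ of $p_t\ol Ap_u$ has degree $thu^{-1}$
exactly when $x=hy$. Thus
\begin{equation}\label{eq:B}
\ol B_h=\bigoplus_{y\in H}\eta_{hy}\ol A\eta_y.
\end{equation}
In particular $B_e$ is a subalgebra of $A$, and its centre $L=L(A)$ satisfies
$\ol L=\bigoplus_{x\in H}\ol k\eta_x$. Let $H$ act on $\ol L$ by
$h(\eta_x)=\eta_{hx}$. By \eqref{eq:B} we have $h(z)b=bz$ for $z\in\ol L$ and
$b\in B_h$.

Since $\eta_y\neq0$, we have $\ol A\eta_y\ol A=\ol A$, so \eqref{eq:B} also
gives $B_hA=A$. Write $1=\sum_ib_ia_i$ with $b_i\in B_h$ and $a_i\in A$. Then
\begin{equation}\label{eq:action}
h(z)=\sum_ih(z)b_ia_i=\sum_ib_iza_i .
\end{equation}
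Hence $h(L)\subseteq A\cap\ol L=L$, and $L$ is an $H$-Galois extension by
Lemma~\ref{le:galois}. The $p_t$ do not depend on the frame, so neither do the
$B_h$, the algebra $L$, or the action \eqref{eq:action}. Consequently
isomorphic forms have isomorphic Galois extensions.

\smallskip
\emph{We have $L(A(l))\cong l$.}
For the standard frame, $\eta_x$ is the operator $1\ot v_x$. So
$L(A(l))=1\ot l$, with the given action of $H$.

\smallskip
\emph{We have $A\cong A(L(A))$.}
Since $p_t\eta_x=\eps_{tx}=\eta_xp_t$, each $p_tU$ is an $L$-module, and
$\dim\eta_xp_t\ol U=d(t)$ for all $x$. By Lemma~\ref{le:rank}(b) there are
isomorphisms of $L$-modules $p_tU\to V_t\ot L$. Their direct sum
$\varphi:U\to W\ot L$ takes $\eps_{tx}\ol U$ to $\ol V_t\ot\eta_x$.
Conjugation by $\varphi$ therefore takes the frame of $A$ to the standard
frame of $A(L)$. By \eqref{eq:frame}, it is a graded isomorphism $A\to A(L)$.
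\end{proof}

\begin{remark}\label{re:iso}
In \cite{CDN}, an isomorphism between gradings on $\End_k(U)$ and $\End_k(U')$
is required to come from a linear isomorphism $U\to U'$. The isomorphism
$A\to A(L)$ above is of this kind, as are those induced by isomorphisms of
Galois extensions. So both notions give the same isomorphism classes.

The proof also remains valid if $\ol k$ is any algebraically closed field
containing $k$. Every nonzero commutative $k$-algebra maps to such a field,
so allowing arbitrary base extensions produces no further forms.
\end{remark}

\subsubsection*{The cohomological formulation}

Let $G$ be finite abelian. In \cite[Theorem 4.4]{CDN} the bijection is given
by a map $\alpha$ between Amitsur cohomology sets. We check that $\alpha$ is
the inverse of our map; descent is needed only for this translation.

For a commutative $k$-algebra $R$, let $N(R)$ be the group of $R$-linear
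automorphisms $f$ of $R\ot V$ such that conjugation by $f$ preserves the
grading of $R\ot\END(V)$. This conjugation preserves the centre
$\bigoplus_sR\eps_s$ of the identity component, where $\eps_s$ is the
projection onto $V_s$. Locally on $\Spec R$ it is therefore given there by a
permutation $\eps_s\mapsto\eps_{\rho(s)}$. It preserves degrees, so
$\rho(r)\rho(s)^{-1}=rs^{-1}$, that is, $\rho(s)=sh$ for a fixed $h$.
It preserves ranks, so $h\in H$. Thus $f$ is locally homogeneous with degree
in $H$, and taking degrees induces
\[
\alpha:H^1(\ol k/k,N)\to H^1(\ol k/k,H).
\]

We recall the dictionary of faithfully flat descent \cite[II.8]{KO}.
Let $X_0$ be a vector space with algebraic structure. The isomorphism classes
of objects $X$ admitting an isomorphism $\theta:\ol X\to\ol X_0$ correspond
bijectively to $H^1(\ol k/k,\operatorname{Aut}X_0)$. The class $[X]$ is
represented by $\theta_1\theta_2^{-1}$, where $\theta_1,\theta_2$ are the two
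extensions of $\theta$ to $\ol k\ot\ol k$. So the source of $\alpha$
classifies forms of $\END(V)$, by Remark~\ref{re:iso}. The target classifies
$H$-Galois extensions, which are the forms of $k^H=\bigoplus_xkv_x$; here
$h\in H$ is identified with the automorphism $v_x\mapsto v_{xh}$.

\begin{corollary}
We have $\alpha[A(l)]=[l]$ for every $H$-Galois extension $l$.
Hence $\alpha$ is bijective.
\end{corollary}

\begin{proof}
Identify $V$ with $W\ot k^H$ so that $V_{tx}=V_t\ot v_x$. Let
$\theta:\ol l\to\ol k^{\,H}$ be an isomorphism of Galois extensions, with
cocycle $c$. Then $1\ot\theta$ induces a graded isomorphism
$\ol{A(l)}\to\END(\ol V)$, with cocycle $1\ot c$. Where $c$ takes the value
$h$, the map $1\ot c$ sends $V_t\ot v_x$ to $V_t\ot v_{xh}$, so it has degree
$h$. Thus $\alpha[A(l)]=[l]$, and Theorem~\ref{th:main} gives the second
statement.
\end{proof}

\begin{example}
Let $G=\{e,\sigma\}$ and $d(e)=d(\sigma)=1$. Then $H=G$, we may take
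$T=\{e\}$, and $A(l)=l\oplus l\sigma$. Let $l=k[X]/(X^2-bX-c)$, with
$b^2+4c\neq0$ and $\sigma(X)=b-X$. Writing the operators $1$, $X$, $\sigma$
and $X\sigma$ in the basis $1,X$, we get
\[
A(l)_e=k\begin{pmatrix}1&0\\0&1\end{pmatrix}\oplus
k\begin{pmatrix}0&c\\1&b\end{pmatrix},\qquad
A(l)_\sigma=k\begin{pmatrix}1&b\\0&-1\end{pmatrix}\oplus
k\begin{pmatrix}0&-c\\1&0\end{pmatrix}.
\]
In characteristic $2$, the choice $b=1$ gives \cite[Example 4.8]{CDN}.
In other characteristics, $b=0$ gives \cite[Example 4.7]{CDN}, after the two
basis vectors are interchanged.
\end{example}

\end{document}
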